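\documentclass[pre,preprint,tightenlines,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Stability and instability of solitary waves in the complementary
generalized ABS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the linear stability of the solitary waves
$\phi(x)e^{-i\omega t}$ of the nonlinear Dirac equation in 1+1 dimensions with
$L_I=\frac{g^2}{\kappa+1}[(j_\mu j^\mu)^{(\kappa+1)/2}
-\frac1q(\bar\psi\psi)^{\kappa+1}]$, where $\kappa>0$ and $q>1$. Their stability
spectrum has so far been known only numerically. We prove that if the charge
satisfies $dQ/d\omega>0$, then there is a real unstable eigenvalue. This holds
for every $\kappa$, $q$ and $\omega$, and also in the scalar, vector and
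generalized ABS models. For $\omega$ near the mass $m$ we prove the converse,
including the absence of oscillatory instabilities. The weakly relativistic
waves are therefore spectrally stable exactly when $\kappa<2$, or $\kappa=2$ and
$q\ge7$. Unstable bound states exist for every $1<\kappa<2$ if $q$ is near one,
while stable bound states exist for some $\kappa>2$ if $q\ge7$. We also give an
exact criterion for the existence of bound states in the $(\kappa,q)$ plane.
\end{abstract}
\maketitle

\section{Introduction}

Nonlinear Dirac equations with vector-vector (VV) \cite{thirring} and
scalar-scalar (SS) \cite{soler} interactions are among the oldest relativistic
models of extended particles. In 1+1 dimensions their solitary waves are known
explicitly for every nonlinearity exponent $\kappa$ \cite{ckms}. Stability is
much less well understood. For the nonlinear Schr\"odinger equation (NLSE),
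Vakhitov and Kolokolov (VK) \cite{vk} showed that it is decided by the sign of
$Q'=dQ/d\omega$. Their argument needs linearized operators that are bounded
below, and Dirac operators are not.

Most rigorous results concern small waves of the SS model. These are unstable
for integer $\kappa>2$ \cite{cgg}, and spectrally stable for $1<\kappa\le2$
\cite{bc} and for $\kappa=1$ \cite{bclm}. For the same model, Aldunate
\emph{et al.} \cite{arsv} excluded real eigenvalues on explicit frequency
intervals. The integrable VV model, $\kappa=1$, has orbitally stable waves
\cite{cps}. For general interactions, Berkolaiko, Comech and Sukhtayev
\cite{bcs} showed that eigenvalues collide at the origin when $Q'$ or the energy
$E$ vanishes. Their argument does not determine which side of a collision is
unstable.

Alexeeva, Barashenkov and Saxena (ABS) \cite{abs} combined the two interactions,
and their model was extended to a two-parameter family (gABS) in \cite{gabs}.
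Khare, Cooper, Dawson and Saxena \cite{kcds} then introduced the complementary
model
\be\label{LI}
L_I=\frac{g^2}{\kappa+1}\Big[(j_\mu j^\mu)^{(\kappa+1)/2}
-\frac1q(\bar\psi\psi)^{\kappa+1}\Big],\qquad j^\mu=\bar\psi\gamma^\mu\psi ,
\ee
with $\kappa>0$ and $q>1$. They found its solitary waves, examined $Q(\omega)$
and the bound state condition $E<mQ$ graphically, and posed stability as their
first open problem. Jacobs and Khare \cite{jk} have since computed the spectrum
on a lattice. They found a real eigenvalue at each sampled point with $Q'>0$,
and noted that no theorem to this effect exists for the model. They also found
oscillatory instabilities at small $\omega$, and showed that at $\kappa=2$ the
limit of $Q'$ as $\omega\to m$ changes sign at $q=7$. A parallel numerical
study of the VV model is \cite{jkc}.

Our purpose is to prove the following statements, in units $m=g=1$.
\begin{enumerate}
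\item[(A)] For all $\kappa>0$, $q>1$ and $0<\omega<1$, if $Q'(\omega)>0$ then
the linearization has a real positive eigenvalue. The same is true for every
interaction of the form (\ref{F}) below.
\item[(B)] For every compact set of parameters $\kappa>0$, $q>1$ there is an
$\omega_0<1$ such that a wave with $\omega_0<\omega<1$ is spectrally stable if
and only if $Q'(\omega)\le0$.
\item[(C)] Bound states exist for all $q$ if $\kappa<2$. If $\kappa\ge2$, they
exist if and only if $r(\kappa,q)<1$, with $r$ given by Eq.~(\ref{r}).
\end{enumerate}

The paper is organized as follows. In Sec.~II we linearize about the solitary
waves. In Sec.~III we study the sign of $Q'$ and prove (C). In Sec.~IV we prove
(A). In Sec.~V we prove (B) and combine it with Sec.~III. Section VI contains a
summary and some open problems.

\section{Nonlinear Dirac Equation and Its Linearization}

Take $\gamma^0=\sigma_3$ and $\gamma^1=i\sigma_1$. Let
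$S=\psi^\dagger\sigma_3\psi$, $P=\psi^\dagger\sigma_1\psi$ and
$S+iP=Ne^{i\chi}$, so that $j_\mu j^\mu=N^2$. We consider
\be\label{F}
L_I=F(S,P)=\frac{N^{\kappa+1}}{\kappa+1}\,W(\chi),
\ee
where $W$ is even, positive and $C^2$ on a neighborhood of $[-\chi_0,\chi_0]$,
and $\chi_0=\arccos\omega$. The complementary model has
$W=1-q^{-1}\cos^{\kappa+1}\chi$. The VV, SS and gABS models have $W=1$,
$\cos^{\kappa+1}\chi$ and $\cos^{\kappa+1}\chi-1/p$, respectively. The field
equation is
\be\label{eom}
i\psi_t=(D-U)\psi,\qquad D=J\partial_x+\sigma_3,\quad J=i\sigma_2,\quad
U=F_S\sigma_3+F_P\sigma_1 .
\ee

\subsection{Solitary Wave Solutions}

As in \cite{ckms,kcds}, put $\psi=\phi e^{-i\omega t}$ with
$\phi=R(\cos\theta,\sin\theta)$, so that $N=R^2$ and $\chi=2\theta$. With
$y=\cos\chi-\omega$ and $\ell=W_\chi/W$, Eq.~(\ref{eom}) becomes
$\theta'=N^\kappa W-y$ and $R'/R=-\sin\chi-\ell N^\kappa W/(\kappa+1)$. The
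solitary wave has $\theta(0)=0$ and
\be\label{wave}
\theta'=\kappa y,\qquad R^{2\kappa}=\frac{(\kappa+1)y}{W},\qquad
y=\frac{\beta^2}{\omega+\cosh2\kappa\beta x},\qquad \beta=\sqrt{1-\omega^2}.
\ee
Thus $\chi$ increases from $-\chi_0$ to $\chi_0$, and $R$ decays like
$e^{-\beta|x|}$. The charge and energy are
\be\label{QE}
Q=\int R^2dx,\qquad E=\omega Q+\kappa\int yR^2dx .
\ee

\subsection{The Linearized Operators}

Write $\psi=(\phi+a+ib)e^{-i\omega t}$ with $a,b$ real and linearize. Modes
proportional to $e^{\lambda t}$ obey
\be\label{evp}
L_-b=\lambda a,\qquad L_+a=-\lambda b,\qquad L_-=D-\omega-U,\qquad L_+=L_--K,
\ee
where $K=2(\sigma_3\phi,\sigma_1\phi)\,F''\,(\sigma_3\phi,\sigma_1\phi)^T$ and
$F''$ is the Hessian of $F(S,P)$. The operators $L_\pm$ are self-adjoint with
domain $H^1$, and their essential spectrum is the complement of
$(-1-\omega,1-\omega)$. The essential spectrum of (\ref{evp}) is imaginary. The
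wave is \emph{spectrally stable} if no eigenvalue has ${\rm Re}\,\lambda\ne0$.

It helps to use the rotating basis $(\cos\theta,\sin\theta)$,
$(-\sin\theta,\cos\theta)$. There $J\partial_x$ becomes $J\partial_x+\kappa y$,
and the mass term becomes $\sigma_3\cos\chi-\sigma_1\sin\chi$. The gradient and
Hessian of $F$ in the polar coordinates $(N,\chi)$ give
\be\label{UK}
U=y[(\kappa+1)\sigma_3+\ell\sigma_1],\qquad
K=2y\begin{pmatrix}\kappa(\kappa+1)&\kappa\ell\\
\kappa\ell&\kappa+1+W_{\chi\chi}/W\end{pmatrix},
\ee
and therefore
\be\label{Lm}
L_-=\begin{pmatrix}0&\partial_x+R'/R\\
-\partial_x+R'/R&-2(\omega-\kappa y)\end{pmatrix}.
\ee
In this basis $\phi=(R,0)$, and the translation mode $\partial_x\phi$ is
$\zeta=(R',\kappa yR)$.

The stationary equation and its derivatives in $x$ and $\omega$ give
\be\label{ker}
L_-\phi=0,\qquad L_+\zeta=0,\qquad L_+\phi_\omega=\phi,
\ee
where $\phi_\omega=\partial_\omega\phi$. Hence
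\be\label{prod}
\ip{\phi}{\phi_\omega}=Q'/2,\qquad \ip{\phi}{K\phi_\omega}=-Q .
\ee
Each of $L_\pm$ has a one-dimensional kernel, because the Wronskian of two
decaying solutions is constant and so vanishes. Both operators commute with the
parity $a(x)\to\sigma_3a(-x)$, under which $\phi$ and $\phi_\omega$ are even
and $\zeta$ is odd. In particular $L_+$ is invertible on even spinors.

\section{Properties of the Charge and Energy}

In this section we treat the model (\ref{LI}) with $0<\omega<1$.

\subsection{A Formula for $dQ/d\omega$}

Let $s=1/\kappa$, $c=\cos\chi$ and
\be
w(c)=(1-c^2)^{-1/2}(1-c^{\kappa+1}/q)^{-s},\qquad
I_n(\omega)=\int_\omega^1(c-\omega)^nw(c)\,dc .
\ee
Since $dx=d\chi/(2\kappa y)$, Eq.~(\ref{QE}) reads $Q=s(\kappa+1)^sI_{s-1}$ and
$E=\omega Q+(\kappa+1)^sI_s$. Using $I_s'=-sI_{s-1}$ and
$I_n=O((1-\omega)^{n+1/2})$ we get
\be\label{bind}
(Q-E)'=(1-\omega)Q',\qquad \lim_{\omega\to1}(Q-E)=0 .
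\ee
To differentiate $I_{s-1}$ we first substitute $c=1-(1-\omega)t$. The result is
\be\label{dQ}
(1-\omega)Q'=-s^2(\kappa+1)^s\int_\omega^1(c-\omega)^{s-1}w(c)\Phi(c)\,dc,
\ee
where $\Phi=1-\kappa(1-c)w'/w$, that is,
\be\label{Phi}
\Phi=1-\frac{\kappa c}{1+c}-A,\qquad
A=\frac{(\kappa+1)(1-c)c^\kappa}{q-c^{\kappa+1}} .
\ee

\subsection{The Sign of $dQ/d\omega$}

\emph{(i) Near $\omega=1$.} We have $\Phi(1)=1-\kappa/2$, and at $\kappa=2$
\be
\Phi=\frac{(1-c)(q-3c^2-4c^3)}{(1+c)(q-c^3)} .
\ee
So $Q'<0$ near $\omega=1$ if
\be\label{sub}
\kappa<2,\qquad\text{or}\qquad \kappa=2\ \text{ and }\ q\ge7,
\ee
and $Q'>0$ near $\omega=1$ otherwise. This agrees with the expansion in
\cite{jk}.

\emph{(ii) If $\kappa\le1$, or if $\kappa\le2$ and $q\ge7$, then $Q'<0$ for all
$\omega$.} In the first case $I_{s-1}'$ equals $-(s-1)I_{s-2}$ for $s>1$ and
$-w(\omega)$ for $s=1$. In the second case
$1-\kappa c/(1+c)>(1-c)/2>A$ on $(0,1)$, so $\Phi>0$.

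\emph{(iii) If $1<\kappa\le2$ and $\omega$ is fixed, then $Q'\to+\infty$ as
$q\to1$.} Split $I_{s-1}$ at a fixed $c_1\in(\omega,1)$. On $[0,c_1]$ both $w$
and $w'$ are bounded uniformly in $q$, so the lower part has a bounded
$\omega$-derivative. The upper part has derivative
$(1-s)\int_{c_1}^1(c-\omega)^{s-2}w\,dc$. This diverges by monotone
convergence, since at $q=1$ the weight behaves like $(1-c)^{-s-1/2}$ and
$1/2\le s<1$.

\emph{(iv) If (\ref{sub}) fails, there is an $\omega_*\in[0,1/(\kappa-1))$ such
that $Q'<0$ on $(0,\omega_*)$ and $Q'>0$ on $(\omega_*,1)$.} Here $\kappa\ge2$.
At any $c\in(0,1)$ with $\Phi\ge0$ we have $A/(1-c)\le1/(1+c)$. Also
$A'\ge-A/(1-c)$, because $A/(1-c)$ increases. At such points
\be
\Phi'\le\frac{1+c-\kappa}{(1+c)^2}<0,\qquad
\frac{d}{dc}\ln[(1-c)w]=-\frac1{1-c^2}+\frac{sA}{1-c}<0 .
\ee
Since $\Phi(0)=1$ and $\Phi<0$ just below $c=1$, $\Phi$ has exactly one zero
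$c_0$ in $(0,1)$. By Eq.~(\ref{Phi}), $c_0<1/(\kappa-1)$.

Regard $M=(1-c)w\Phi$ as a function of $\tau=1-c$. It is negative for
$\tau<\tau_0=1-c_0$, and positive and increasing for $\tau>\tau_0$. Let
$\epsilon=1-\omega$. If $\epsilon\le\tau_0$, Eq.~(\ref{dQ}) gives $Q'>0$. If
$\epsilon>\tau_0$, then $-Q'$ has the sign of
\be
-\int_0^{\tau_0}\Big(1-\frac\tau\epsilon\Big)^{s-1}|M(\tau)|\frac{d\tau}\tau
+\int_{\tau_0/\epsilon}^1(1-t)^{s-1}M(\epsilon t)\frac{dt}t .
\ee
Both terms increase strictly with $\epsilon$, the first because $s<1$. This
proves (iv).

\subsection{Bound States in the $(\kappa,q)$ Plane}

If (\ref{sub}) holds, then (i) and Eq.~(\ref{bind}) show that $E<Q$ near
$\omega=1$. In case (ii), $E<Q$ on all of $[0,1)$. If (\ref{sub}) fails, then
by (iv) $Q-E$ is negative on $[\omega_*,1)$ and decreasing on $(0,\omega_*)$.
The bound states then fill an interval $(0,\omega_b)$, possibly empty. So for
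every $\kappa\ge2$, bound states exist if and only if $E/Q<1$ at $\omega=0$,
that is,
\be\label{r}
r(\kappa,q)\equiv\kappa\,\frac{\int_0^1c^{s}w\,dc}{\int_0^1c^{s-1}w\,dc}<1 .
\ee
This proves (C).

The ratio $r/\kappa$ is the mean of $c$ with weight $c^{s-1}w$. Its derivative
with respect to $1/q$ is the covariance of $c$ with the increasing function
$sc^{\kappa+1}/(1-c^{\kappa+1}/q)$, which is positive. Hence $r$ decreases
strictly in $q$, to the limit
\be
r(\kappa,\infty)=\frac12\left[\frac{\Gamma(\frac12+\frac1{2\kappa})}
{\Gamma(1+\frac1{2\kappa})}\right]^2 .
\ee
This limit increases with $\kappa$ by log-convexity of $\Gamma$, and equals one
at a unique $\kappa_*$. There are no bound states for $\kappa\ge\kappa_*$. For
$2\le\kappa<\kappa_*$ they exist exactly when $q$ exceeds a finite threshold.
The tabulated values $\Gamma(0.7)=1.29806$ and $\Gamma(1.2)=0.91817$ give
$r(5/2,\infty)<1$, so the bound $5/2$ inferred in \cite{kcds} is slightly too
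small. The sharp bound $\kappa_*\approx2.504$ is the VV threshold found in
\cite{jkc}.

\section{Vakhitov-Kolokolov Instability}

In this section $W$ is arbitrary and $-1<\omega<1$. We compare the signs of a
determinant at $\lambda=0$ and $\lambda=\infty$, as Pego and Weinstein
\cite{pw} did with the Evans function.

\subsection{Birman-Schwinger Form}

Let $\Pi_0=\phi\ip{\phi}{\cdot}/Q$ and $\Pi=1-\Pi_0$. For
${\rm Re}\,\lambda\ne0$ define
\be
G_\lambda=L_-(L_-^2+\lambda^2)^{-1},\qquad G_0=L_-^{-1}\Pi .
\ee
Since zero is an isolated eigenvalue of $L_-$, the family $G_\lambda$ extends
analytically in $\lambda^2$ to the value $G_0$ at $\lambda=0$.
Equation (\ref{evp}) implies $(L_-^2+\lambda^2)b=\lambda Ka$, and so
\be\label{bs}
a=G_\lambda Ka .
\ee
Conversely, a nonzero solution of (\ref{bs}) gives an eigenvector with
$b=\lambda(L_-^2+\lambda^2)^{-1}Ka$.

In one dimension $(D-i)^{-1}K$ is Hilbert-Schmidt, with norm bounded by a
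multiple of $\|K\|_{L^2}$ \cite{simon}. The same then holds for
$(L_--i)^{-1}K$. For real $\lambda\ge0$ the operators $G_\lambda(L_--i)$ are
uniformly bounded and strongly continuous, and they tend strongly to zero as
$\lambda\to\infty$. Hence $G_\lambda K$ is continuous on $[0,\infty)$, and
vanishes at infinity, in Hilbert-Schmidt norm.

\subsection{The Case of Positive $K$}

Suppose that $K(x)$ is positive definite for all $x$. We first show that
\be\label{nok}
\ker(L_--\mu K)=\{0\}\qquad\text{for }0<\mu<1 .
\ee
This interpolation between $L_-$ and $L_+$ was used for the SS model in
\cite{arsv}.

Let $a$ be a real zero mode, written in the rotating basis. The coefficients
converge exponentially at infinity, so $a=O(R)$ by Levinson's theorem. The
first row of Eq.~(\ref{Lm}) gives $(Ra_2)'=\mu R(Ka)_1=O(yR^2)$, and
integrating from $\pm\infty$ gives $Ra_2=O(yR^2)$. Therefore
$\rho=a_2/(\kappa yR)$ and $\rho'$ are bounded, and $\tilde a=\rho\zeta$ lies
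in $H^1$. The vector $L_+\tilde a=\rho'J\zeta$ is orthogonal to $\tilde a$ at
each point, and $\tilde a-a$ has the form $(d,0)$. It follows that
\be
(1-\mu)\ip{\tilde a}{K\tilde a}
=\ip{\tilde a}{(L_--\mu K)\tilde a}
=\ip{\tilde a-a}{(L_--\mu K)(\tilde a-a)}
=-\mu\!\int\! K_{11}d^2dx .
\ee
The left side is nonnegative and the right side nonpositive. So $\tilde a=0$
and $d=0$, which proves (\ref{nok}).

Now introduce the compact self-adjoint operators
\be
B_\lambda=K^{1/2}G_\lambda K^{1/2},\qquad\lambda\ge0,
\ee
which have the same nonzero eigenvalues as $G_\lambda K$. Let
$\eta=K^{1/2}\phi$. Suppose the compression of $B_0$ to $\eta^\perp$ had an
eigenvalue $1/\mu>1$, so that $h=\mu B_0h+\alpha\eta$ with $0\ne h\perp\eta$.
Then $a=\mu G_0K^{1/2}h+\alpha\phi$ would satisfy $K^{1/2}a=h$ and
$L_-a=\mu Ka$, contrary to (\ref{nok}). Thus the form $1-B_0$ is nonnegative on
$\eta^\perp$.

For the remaining direction take $h_0=K^{1/2}\phi_\omega$. By Eq.~(\ref{ker}),
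$G_0K\phi_\omega=\Pi\phi_\omega$. With Eq.~(\ref{prod}) this gives
\be
(1-B_0)h_0=\frac{Q'}{2Q}\,\eta,\qquad \ip{h_0}{\eta}=-Q\ne0 .
\ee
Every $h$ can therefore be written as $\alpha h_0+h_1$ with $h_1\perp\eta$, and
\be\label{split}
\ip{h}{(1-B_0)h}=-\tfrac12|\alpha|^2Q'+\ip{h_1}{(1-B_0)h_1}.
\ee
We conclude that \emph{for positive $K$, $B_0\le1$ if and only if $Q'\le0$.}

\subsection{The General Case}

In general $K$ need not be positive. We restrict to even spinors and set
\be
\Delta(\lambda)={\det}_2(1-G_\lambda K).
\ee
Here ${\det}_2(1-Z)=\prod_j(1-\nu_j)e^{\nu_j}$, the product running over the
eigenvalues of the Hilbert-Schmidt operator $Z$. This determinant is continuous
in $Z$ and vanishes exactly when $1-Z$ is not invertible. For real operators it
is real, and multiplicative up to a positive factor (Ref.~\cite{simon},
Chap.~9). So $\Delta$ is real and continuous on $[0,\infty)$, and
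$\Delta(\infty)=1$.

To find the sign of $\Delta(0)$, consider
\be
T=(L_-+\Pi_0)^{-1}L_+=1-(G_0+\Pi_0)(K+\Pi_0).
\ee
It is invertible on even spinors because $L_+$ is, and $T\phi_\omega=\phi$.
Consequently
\be
1-G_0K=T+\Pi_0(1+K)
=T\Big[1+\frac1Q\,\phi_\omega\ip{(1+K)\phi}{\cdot}\Big].
\ee
By Eq.~(\ref{prod}), the last factor has determinant
$1+(Q'/2-Q)/Q=Q'/(2Q)$. Thus
\be\label{sign}
\sgn\Delta(0)=\sgn({\det}_2T)\,\sgn Q' .
\ee

Keep $\omega$ fixed and deform $(\kappa,W)$ linearly to $(1,1)$, the massive
Thirring model. Along the way $W$ stays positive, and $\phi$, $U$ and $K$ vary
continuously in $L^2\cap L^\infty$. The operator $L_-+\Pi_0$ stays invertible,
so $T-1$ varies continuously in Hilbert-Schmidt norm. Since $T$ also stays
invertible, the sign of ${\det}_2T$ does not change.

At the end point $K=4y$ is positive and $Q=2\arccos\omega$, so $Q'<0$. There
Sec.~IV\,B gives $B_0\le1$ and hence $\Delta(0)\ge0$. Equation (\ref{sign}) now
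forces ${\det}_2T<0$. For every $\kappa$ and $W$ we therefore have
\be
\sgn\Delta(0)=-\sgn Q' .
\ee
If $Q'>0$, then $\Delta$ vanishes at some $\lambda>0$, and this $\lambda$ is an
eigenvalue. This proves (A).

The operators $B_\lambda$ also show that the negative-energy waves of the VV
model are unstable, as observed numerically in \cite{bcs,jkc}. In that model
$K$ is positive, and $h=K^{1/2}\zeta$ satisfies $B_0h=h$. Equation (\ref{Lm})
gives $L_-(-\omega xR,R/2)=\zeta$, whence $\ip{\zeta}{G_0\zeta}=E/2$, as in
\cite{bcs}. It follows that
$\ip{h}{B_\lambda h}=\|h\|^2-\lambda^2E/2+O(\lambda^4)$. If $E<0$, the top
eigenvalue of $B_\lambda$ exceeds one for small $\lambda>0$, and so equals one
at some larger $\lambda$.

\section{Stability in the Non-relativistic Regime}

We return to the model (\ref{LI}), with $(\kappa,q)$ in a compact set and
$\beta$ small. All constants below are uniform on that set. Since
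$\theta=O(\beta)$, Eq.~(\ref{UK}) gives, in either basis,
\be\label{small}
U=y[(\kappa+1)\sigma_3+O(\beta)],\qquad
K=2y[\diag(\kappa(\kappa+1),\kappa+1+\gamma)+O(\beta)],
\ee
where
\be
\gamma=\frac{W_{\chi\chi}(0)}{W(0)}=\frac{\kappa+1}{q-1}>0 .
\ee
Put $k=\sup_x\|K(x)\|$ and $\Lambda=2[\omega-\kappa(1-\omega)]$. Then
$k=O(\beta^2)$ and $\Lambda=2-O(\beta^2)$, so for small $\beta$
\be\label{cond}
K(x)>0,\qquad 3k\le2\Lambda .
\ee
Let $\lambda$ be an eigenvalue with ${\rm Re}\,\lambda\ne0$, so that
$z=i\lambda$ is not real. By the symmetry $(b,\lambda)\to(-b,-\lambda)$ we may
take ${\rm Re}\,z\ge0$. We distinguish two cases, according to the distance
from $z$ to $[\Lambda,\infty)$.

\subsection{Distance at Least $3k/2$}

This subsection uses only (\ref{cond}). For $-\Lambda<t<0$, Eq.~(\ref{Lm}) and
$y\le1-\omega$ give
\be
{\rm Re}\,\ip{\sigma_3a}{(L_--t)a}\ge|t|\,\|a_1\|^2+(\Lambda+t)\|a_2\|^2 .
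\ee
So $L_-$ has no spectrum in $(-\Lambda,0)$.

Let $a\ne0$ solve Eq.~(\ref{bs}), where we now also allow $\lambda=0$. We claim
that
\be\label{krein}
\ip{a}{G_0a}>0 .
\ee
We have $a\perp\phi$ and $(L_--z^2G_0)a=\Pi Ka$. If $dn(t)$ is the spectral
measure of $L_-$ in the state $a$, this implies
$\int|t-z^2/t|^2dn\le k^2\int dn$. Hence
\be
k^2(|z|+k)\ip{a}{G_0a}\ge\int H\,dn,\qquad
H(t)=\Big|t-\frac{z^2}t\Big|^2-k^2+\frac{k^2(|z|+k)}t ,
\ee
and it suffices to show that $H>0$ on the nonzero spectrum. This is clear for
$0<t<|z|+k$. For $t\ge|z|+k$ it follows from $|t-z^2/t|\ge t-|z|\ge k$. For
$t=-\tau\le-\Lambda$, put $v=|z|/\tau$. Then $|\tau-z|\ge3k/2$,
$|\tau+z|^2\ge\tau^2(1+v^2)$ and $k\le\tau$, so
\be
H\ge k^2\big[\tfrac94(1+v^2)-2-v\big]>0 .
\ee
This proves (\ref{krein}).

Since $z^2\ip{a}{G_0a}=\ip{a}{L_+a}$ is real, $z^2$ is real. As $z$ is not
real, $\lambda$ must be real, and then $B_{|\lambda|}$ has the eigenvalue one.

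Suppose that $B_\lambda h=h$ for some $\lambda\ge0$ and $h\ne0$. Then
$a=G_\lambda K^{1/2}h$ is a nonzero solution of Eq.~(\ref{bs}). The inequality
(\ref{krein}) applies, because the imaginary axis is at distance
$\Lambda\ge3k/2$ from $[\Lambda,\infty)$. From
$dG_\lambda/d(\lambda^2)=-G_\lambda G_0G_\lambda$ we get
\be
\Big\langle h,\frac{dB_\lambda}{d(\lambda^2)}h\Big\rangle=-\ip{a}{G_0a}<0 .
\ee
By first-order perturbation theory, eigenvalues of $B_\lambda$ can pass through
one only strictly downward as $\lambda^2$ increases. If $Q'\le0$, then
$B_0\le1$ by Sec.~IV\,B, and so $B_\lambda<1$ for all $\lambda>0$. Thus the
present case cannot occur when $Q'\le0$.

\subsection{Distance Less Than $3k/2$}

Here we reduce the problem to a Schr\"odinger equation at the embedded
threshold $z=1+\omega$, as was done for the SS model in \cite{bc}. In that model
the limiting potential is attractive, and an $SU(1,1)$ symmetry is needed to
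control its bound state. In the complementary model it turns out to be
repulsive.

Suppose that such eigenvalues exist along a sequence with $\beta\to0$. We may
assume that $(\kappa,q)$ converges. In the original basis, $f=a+ib$ and
$g=a-ib$ satisfy
\be\label{fg}
(D-\omega-z)f=Uf+Ka,\qquad (D-\mathcal E)g=Ug+Ka\equiv h,
\ee
with $\mathcal E=\omega-z$ and $a=(f+g)/2$. For nonreal $\mathcal E$ the kernel
of $(D-\mathcal E)^{-1}$ is
\be\label{res}
\frac12e^{ip|x-x'|}\Big[\frac ip\diag(\mathcal E+1,\mathcal E-1)
-\sgn(x-x')J\Big],\qquad p^2=\mathcal E^2-1,\quad{\rm Im}\,p>0 .
\ee
We shall use $y\le2\beta^2e^{-2\kappa\beta|x|}$ and
$\int y\,dx=\kappa^{-1}\arcsin\beta$. Normalize the eigenvector by
\be\label{norm}
\int y\,(|f|+|g_1|+|g_2|)\,dx=\beta .
\ee
Both right-hand sides in Eq.~(\ref{fg}) then have $L^1$ norm $O(\beta)$.

Because ${\rm Re}\,z\ge2-O(\beta^2)$, we have ${\rm Re}(\omega+z)\ge2$ and
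${\rm Re}\,\mathcal E\le0$. So the whole kernel for $f$, and the first row of
the kernel for $g$, are uniformly bounded. We obtain
\be\label{sup}
\|f\|_\infty+\|g_1\|_\infty\le C\beta,\qquad
\|g_2\|_\infty\le C\beta\,\Big|\frac{\mathcal E-1}{\mathcal E+1}\Big|^{1/2}.
\ee
Equation (\ref{norm}) now gives $\int y|g_2|\,dx=\beta+O(\beta^2)$, so
$\|g_2\|_\infty$ is bounded away from zero. By Eq.~(\ref{sup}) this requires
$\mathcal E+1=O(\beta^2)$, and hence $p=O(\beta)$. Passing to a subsequence,
$p/\beta\to\xi$ with ${\rm Im}\,\xi\ge0$.

The first row of the equation for $g$ is $g_2'=(\mathcal E-1)g_1+h_1$. It gives
$|g_2(x)-g_2(0)|\le C\beta(1+|x|)$. Together with Eq.~(\ref{norm}), this yields
$|g_2|\le C(1+|X|)$, where $X=\beta x$. Then Eq.~(\ref{small}) gives
\be\label{hh}
|h_1|+|h_2-\gamma y g_2|\le C\beta y\,(1+|X|),
\ee
and in particular $g_2'=O(\beta)$. By the Arzel\`a-Ascoli theorem, a
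subsequence of $g_2(X/\beta)$ converges locally uniformly to a function $u(X)$.
Also $y/\beta^2\to Y=\frac12{\rm sech}^2\kappa X$. Dominated convergence gives
$\int Y|u|\,dX=1$, so $u\ne0$.

From the kernel (\ref{res}) we have
\begin{align}
ip\,g_2&=\tfrac12\int e^{ip|x-x'|}
\big[(1-\mathcal E)h_2+ip\sgn(x-x')h_1\big]dx',\nonumber\\
g_2'&=h_1+\tfrac12\int e^{ip|x-x'|}
\big[(1-\mathcal E)\sgn(x-x')h_2+ip\,h_1\big]dx' .
\end{align}
We divide by $\beta$ and take the limit, using Eq.~(\ref{hh}) and dominated
convergence:
\be\label{lim}
i\xi u=\gamma\!\int\! e^{i\xi|X-X'|}\,Yu\,dX',\qquad
u'=\gamma\!\int\! e^{i\xi|X-X'|}\sgn(X-X')\,Yu\,dX' .
\ee
It follows that
\be\label{schr}
-u''+\frac{\kappa+1}{q-1}\,{\rm sech}^2(\kappa X)\,u=\xi^2u,
\ee
and that $u'\mp i\xi u\to0$ exponentially as $X\to\pm\infty$. There are three
possibilities.
\begin{enumerate}
\item If ${\rm Im}\,\xi>0$, then $u$ decays exponentially by Eq.~(\ref{lim}).
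A nonnegative operator would then have an eigenvalue $\xi^2\notin[0,\infty)$.
\item If $\xi$ is real and nonzero, the constant ${\rm Im}(\bar uu')$ equals
$\pm\xi|u|^2+o(1)$ as $X\to\pm\infty$. It must vanish, so $u,u'\to0$. Since the
potential is integrable, Gronwall's inequality for $|u'|^2+\xi^2|u|^2$ gives
$u=0$.
\item If $\xi=0$, we multiply Eq.~(\ref{schr}) by $\bar u$ and integrate. This
gives $\int(|u'|^2+2\gamma Y|u|^2)\,dX=0$, so again $u=0$.
\end{enumerate}
Each possibility is contradictory, so the present case does not occur for small
$\beta$. Together with Sec.~V\,A, this shows that the waves with $\omega$ near
one and $Q'\le0$ are spectrally stable. Those with $Q'>0$ are unstable by (A).
This proves (B).

\subsection{Stable and Unstable Waves in the $(\kappa,q)$ Plane}

We now combine (A) and (B) with statements (i)--(iv) of Sec.~III\,B.

If (\ref{sub}) holds, all waves with $\omega$ close enough to one are
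spectrally stable bound states. If (\ref{sub}) fails, all waves with
$\omega_*<\omega<1$ are unstable. In particular, for $\kappa>2$ every wave with
$\omega\ge1/(\kappa-1)$ is unstable, whatever the value of $q$.

Unlike in the NLSE, $\kappa=2$ does not separate stable from unstable waves.
First let $1<\kappa<2$. By (iii), the wave at any given frequency is unstable
once $q$ is close enough to one. For such a $q$, let $\omega_1<1$ be the
supremum of the frequencies with $Q'>0$. By (i) and Eq.~(\ref{bind}), $E<Q$ at
$\omega_1$ and hence nearby. So there are \emph{unstable bound states for every
$1<\kappa<2$}. Numerical examples appear in \cite{jk}. The conclusion of
\cite{kcds} that the waves are stable for $\kappa<2$ therefore needs a
restriction on $\omega$ or $q$.

Next let $q\ge7$. Apply (B) to the set $[2,3]\times\{q\}$ and fix
$\omega\in(\omega_0,1)$. At $\kappa=2$ we have $Q'<0$ and $E<Q$ by (ii). Both
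inequalities persist under small changes of $\kappa$ and $\omega$. So there are
\emph{spectrally stable bound states for all $\kappa$ slightly above two}.

\section{Conclusions and Open Problems}

We have proved that $dQ/d\omega>0$ implies linear instability at every
frequency, in the complementary gABS model and in all models of the form
(\ref{F}). In the complementary model, $dQ/d\omega\le0$ is also sufficient for
spectral stability when $\omega$ is near $m$. The reason is that the scalar
term makes the wave repel the negative-energy modes, as Eq.~(\ref{schr}) shows.
This classifies the weakly relativistic waves in the whole $(\kappa,q)$ plane.
We have also reduced the existence of bound states to the inequality (\ref{r}).
The following questions remain.

\begin{enumerate}
\item How far down in frequency does stability extend? Our $\omega_0$ comes
from a compactness argument and is not explicit. The oscillatory instabilities
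reported in \cite{jk} indicate that (B) cannot hold for all $\omega$.
\item Does $Q'\le0$ exclude real eigenvalues for all $0<\omega<1$? We have
shown this only under the explicit condition (\ref{cond}).
\item Does (B) hold in the pure VV model? There $\gamma=0$ and Eq.~(\ref{schr})
has a constant solution, so higher orders in $\beta$ are needed.
\item Are the spectrally stable waves also stable under the nonlinear
evolution? All our stability results concern the linearized equation.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{thirring} W. Thirring, Ann. Phys. \textbf{3}, 91 (1958).
\bibitem{soler} M. Soler, Phys. Rev. D \textbf{1}, 2766 (1970).
\bibitem{ckms} F. Cooper, A. Khare, B. Mihaila, and A. Saxena, Phys. Rev. E
\textbf{82}, 036604 (2010).
\bibitem{vk} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron.
\textbf{16}, 783 (1973).
\bibitem{cgg} A. Comech, M. Guan, and S. Gustafson, Ann. Inst. H. Poincar\'e
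Anal. Non Lin\'eaire \textbf{31}, 639 (2014).
\bibitem{bc} N. Boussa\"id and A. Comech, J. Funct. Anal. \textbf{277}, 108289
(2019).
\bibitem{bclm} N. Boussa\"id, A. Comech, J. L\"uhrmann, and M. McNulty,
arXiv:2612.48702.
\bibitem{arsv} D. Aldunate, J. Ricaud, E. Stockmeyer, and H. Van Den Bosch,
arXiv:2102.11703.
\bibitem{cps} A. Contreras, D. E. Pelinovsky, and Y. Shimabukuro,
arXiv:1312.1019.
\bibitem{bcs} G. Berkolaiko, A. Comech, and A. Sukhtayev, Nonlinearity
\textbf{28}, 577 (2015).
\bibitem{abs} N. V. Alexeeva, I. V. Barashenkov, and A. Saxena, Ann. Phys.
\textbf{403}, 198 (2019).
\bibitem{gabs} A. Khare \emph{et al.}, arXiv:2504.13299.
\bibitem{kcds} A. Khare, F. Cooper, J. F. Dawson, and A. Saxena,
arXiv:2506.12631.
\bibitem{jk} L. A. Jacobs and A. Khare, arXiv:2612.05639.
\bibitem{jkc} L. A. Jacobs, A. Khare, and F. Cooper, arXiv:2612.03044.
\bibitem{pw} R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. Lond. A
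\textbf{340}, 47 (1992).
\bibitem{simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.
(American Mathematical Society, 2005), Chaps.~4 and 9.
\end{thebibliography}
\end{document}
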